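\documentclass{article}

\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\terms}[1]{\mathrm{terms}(#1)}
\newcommand{\body}[1]{\mathrm{body}(#1)}
\newcommand{\head}[1]{\mathrm{head}(#1)}
\newcommand{\fr}[1]{\mathrm{fr}(#1)}
\newcommand{\sout}{\mathrm{out}}
\newcommand{\sinn}{\mathrm{in}}
\newcommand{\vect}[1]{\mathbf{#1}}

\title{A Pumping Argument to Decide Chase Termination on Linear Existential Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The chase is the basic procedure for reasoning with existential rules, and its termination on all instances is undecidable in general. Leclère, Mugnier, Thomazo and Ulliana showed that the problem is decidable on linear rules for the \emph{semi-oblivious}, \emph{restricted} and \emph{core} chase, whether one asks that every fair sequence terminate or that some sequence do so. We give a short and elementary proof of all these results. It rests on one pumping property: a sufficiently long restricted derivation whose result satisfies a given set of linear rules can be both shortened and lengthened, with a result that still satisfies them. Lengthening decides whether every sequence terminates, and shortening decides whether some sequence does. The semi-oblivious and core chases reduce to these two tests by small changes to the rules.
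\end{abstract}

\section{Introduction}

Existential rules, also called tuple-generating dependencies, express constraints in data exchange and ontologies in query answering. The chase repairs the violations of such rules by adding atoms to an instance. It builds a universal model, on which conjunctive queries can be evaluated directly. Its main variants are the semi-oblivious \cite{Mar09}, restricted \cite{FKMP05} and core \cite{DNR08} chase, which differ in the additions they regard as redundant. Termination on all instances is undecidable for arbitrary rules \cite{GM14}.

We consider \emph{linear} rules, which have one atom in the body and one in the head. Since the order of rule applications may matter, there are two questions to ask about a set of rules:
\begin{itemize}
\item \emph{all-sequence termination}: on every instance, are all fair chase sequences finite?
\item \emph{one-sequence termination}: on every instance, is some fair chase sequence finite?
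\end{itemize}
Leclère, Mugnier, Thomazo and Ulliana settled both.

\begin{theorem}[\cite{LMTU18}]\label{thm-main}
On linear rules, all-sequence and one-sequence termination are decidable for the semi-oblivious, restricted and core chase.
\end{theorem}

Their proof rearranges a derivation into a \emph{derivation tree} and looks for a repeated \emph{sharing type} on a branch. It uses separate copying arguments for the semi-oblivious and restricted chases, and a marking algorithm for one-sequence termination. The core chase takes the most work: it needs a second structure, \emph{entailment trees}, a decision procedure for atom entailment, and an analysis of redundant nodes in cores.

Parts of the theorem have other proofs. The semi-oblivious case is due to Calautti, Gottlob and Pieris \cite{CGP15}, and the core case can be derived from Hernich's work on guarded rules \cite{Her12}. For all-sequence termination of the restricted chase, Gogacz, Marcinkowski and Pieris gave a simpler proof that relies on the decidability of monadic second-order logic (MSO) \cite{GMP20a}. MSO also underlies the extensions of that case to guarded rules \cite{GMP20b} and to linear rules with several head atoms \cite{GLMO25}. We know of no other proof for one-sequence termination of the restricted chase.

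We prove the whole theorem from one cut-and-paste operation on ordinary restricted derivations. The descendants of an atom $\beta$ interact with the other atoms only through the terms of $\beta$. We record what the two sides say about these terms, \emph{in order of first appearance}, and call this record a \emph{profile}. When two atoms have the same profile, the descendants of one can replace those of the other. The replacement also preserves the satisfaction of an arbitrary second set $\Gamma$ of linear rules, and the choice of $\Gamma$ selects the problem:
\begin{itemize}
\item $\Gamma=\emptyset$ gives all-sequence termination of the restricted chase, and the semi-oblivious case after each rule is split in two;
\item taking for $\Gamma$ the rules themselves gives one-sequence termination;
\item taking for $\Gamma$ a copy of the rules on new predicates gives the core case.
\end{itemize}
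No rearranged tree, entailment test or MSO is involved. Besides König's lemma, we use only the three standard facts about the chase stated in Section~\ref{sec-prelim}.

Several ideas are borrowed. The pumping scheme is that of context-free languages \cite{BPS61}, and the search for a repetition on a branch is already central in \cite{LMTU18}. Profiles resemble the clouds of \cite{CGK13}, ordered in time like crossing sequences \cite{Hen65}. The auxiliary Propositions~\ref{prop-atomic}, \ref{prop-split} and \ref{prop-fair} are known in substance, and are credited and proved where they appear. To our knowledge, the pumping property and the reduction of the core chase to it are new.

Section~\ref{sec-prelim} fixes notation and reduces instances to single atoms. Section~\ref{sec-profiles} proves the pumping property. Section~\ref{sec-restricted} applies it to the semi-oblivious and restricted chases, and Section~\ref{sec-core} to the core chase. The appendix, which Theorem~\ref{thm-main} does not need, matches or improves each complexity bound of \cite{LMTU18}.

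\section{Preliminaries}\label{sec-prelim}

Atoms are built from finitely many predicates and from \emph{terms}, which are constants or variables. An \emph{instance} is a finite set of atoms, and we write $\alpha$ for the instance $\{\alpha\}$. Homomorphisms fix constants. An instance is a \emph{core} if all its endomorphisms are injective.

A \emph{linear rule} $\sigma$ has the form $\body{\sigma}\rightarrow\exists\vect z\,\head{\sigma}$, where the body and the head are single atoms without constants. Its \emph{frontier} $\fr{\sigma}$ consists of the variables common to both, and may be empty. Throughout, $\Sigma$ and $\Gamma$ are finite sets of linear rules.

A \emph{trigger on} an atom $\beta$ is a pair $\tau=(\sigma,\pi)$ with $\pi(\body{\sigma})=\beta$. It is \emph{over} a set of terms $X$ if $\pi(\fr{\sigma})\subseteq X$. An atom \emph{satisfies} $\tau$ if it is the image of $\head{\sigma}$ under an extension of $\pi_{|\fr{\sigma}}$. An \emph{output} of $\tau$ is such an image in which $\vect z$ is sent to distinct fresh variables, the \emph{nulls} that it introduces. We will often use that if $\tau$ is on $\gamma$, or is satisfied by $\gamma$, then $\tau$ is over $\terms{\gamma}$.

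A set or list of atoms \emph{satisfies} $\Sigma$ if every $\Sigma$-trigger on one of its atoms is satisfied by one of its atoms. A \emph{model} of $(I,\Sigma)$ is a set of atoms that satisfies $\Sigma$ and receives a homomorphism from $I$. It is \emph{universal} if it maps homomorphically to every model.

\begin{definition}[Derivation and Run]
In a list of distinct atoms, a \emph{step} is an atom $\delta$ given as the output of a $\Sigma$-trigger on an earlier atom, its \emph{parent}, such that the nulls introduced by $\delta$ occur in no earlier atom. The step is \emph{restricted} if no earlier atom satisfies the trigger. It is \emph{semi-oblivious} if no earlier step uses the same rule with the same mapping of the frontier.

A \emph{derivation} from $I$ is a finite or infinite list made of the atoms of $I$ followed by steps. A derivation whose steps are all restricted is called a \emph{run}, or a $\Sigma$-run if the rules need to be named.
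\end{definition}

In either variant, a trigger is \emph{active} if it could supply the next step. A derivation is \emph{fair} if no trigger stays active forever, and \emph{terminating} if it is finite and fair. Thus a finite run is terminating exactly when it satisfies $\Sigma$. The \emph{core chase} repeatedly applies all active restricted triggers in parallel and takes the core of the result. We rely on the following standard facts.
\begin{itemize}
\item[(F1)] A homomorphism from $I$ to a set that satisfies $\Sigma$ extends, step by step, to any derivation from $I$. Hence the atoms of a fair run form a universal model \cite{FKMP05,DNR08}.
\item[(F2)] Name the null introduced for $z$ by $(\sigma,\pi)$ with the Skolem term $f_{\sigma,z}(\pi(\fr{\sigma}))$. Then all semi-oblivious derivations from $I$ lie within one set, the \emph{Skolem closure} of $I$, and the fair ones exhaust it \cite{Mar09}. So either all semi-oblivious derivations from $I$ are finite, or all fair ones are infinite.
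\item[(F3)] The core chase terminates on $I$ if and only if $(I,\Sigma)$ has a finite universal model. Its result is then a universal model that is a core \cite{DNR08}.
\end{itemize}
By (F2) and (F3), the two termination problems can differ only for the restricted chase. Three more properties follow directly from the definitions.
\begin{itemize}
\item[(P1)] Deleting atoms from a run, together with their descendants, leaves a run. The same holds for semi-oblivious derivations.
\item[(P2)] A null occurs only in the step that introduces it and in descendants of that step.
\item[(P3)] No two steps of a run use the same rule with the same mapping of the frontier. So an atom has at most $|\Sigma|$ children, and the number of steps with a trigger over a finite set $X$ is bounded in terms of $\Sigma$ and $|X|$.
\end{itemize}

Two atoms have the same \emph{type} if they differ by an injective renaming of terms, where constants may be renamed too. We fix one ground atom of each of the finitely many types and call it \emph{canonical}. As rules contain no constants, derivations from atoms of the same type correspond by renaming.

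The reduction to single atoms is stated in \cite{LMTU18}. Part (b) below needs its own argument, because the atoms of an instance may block the steps that another atom needs in order to terminate. As in the marking algorithm of that paper, we set aside the triggers over old terms.

\begin{proposition}\label{prop-atomic}
(a) If some instance has an infinite run (resp.\ semi-oblivious derivation), then so does some canonical atom. (b) If every canonical atom has a terminating run, then so does every instance.
\end{proposition}

\begin{proof}
(a) Some atom of the instance has infinitely many descendants. Keep only this atom and its descendants, by (P1), and rename.

(b) Let $I$ be an instance and $X=\terms{I}$. Call a finite run from $I$ \emph{tidy} if all its active triggers are over $X$. The run with no step is tidy. Let $S$ be a tidy run that is not terminating, and let $\beta$ be an output of one of its active triggers. Take a terminating run $R$ from $\beta$ whose nulls do not occur in $S$. Delete from $R$ the steps whose trigger is over $X$, with their descendants, and call the remaining run $R_0$.

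The atoms of $S$ share with $R_0$ only terms of $X$. So do the deleted atoms, by (P2), since they contain only terms of $X$ and nulls introduced by deleted atoms. Therefore a trigger on an atom of $R_0$ that is not over $X$ is satisfied neither in $S$ nor by a deleted atom. The first point shows that $S$ followed by $R_0$ is a run. The second shows that this run is tidy, since every such trigger is satisfied in $R$, hence in $R_0$. The new run has one more step with a trigger over $X$, namely $\beta$. By (P3), repeating the construction leads to a terminating run.
\end{proof}

\section{Profiles}\label{sec-profiles}

We first describe how the descendants of an atom sit within a run.

\begin{definition}[Cut]
A \emph{cut} is a finite list of distinct atoms, each assigned to the \emph{inner} or the \emph{outer} side, with a distinguished outer atom, the \emph{pivot}. The pivot must precede all inner atoms and contain every term that occurs on both sides.
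\end{definition}

Each atom $\beta$ of a finite run is the pivot of a cut whose inner atoms are the strict descendants of $\beta$. Indeed, a term of an inner atom is either a term of $\beta$ or a null introduced by an inner atom, and by (P2) such a null occurs in no outer atom.

\begin{definition}[Trace and Profile]
Consider a cut with pivot $\beta$, and number the distinct terms of $\beta$ from left to right. The \emph{trace} of an atom $\gamma$ is obtained by replacing each term of $\beta$ with its number, and the other terms with $*_1,*_2,\dots$ in their order of first appearance in $\gamma$. The \emph{letter} of $\gamma$ is the pair formed by its side and its trace. The \emph{profile} of the cut consists of the trace of $\beta$ and the list of the distinct letters of its atoms, in order of first appearance.
\end{definition}

Two atoms with the same trace differ by a renaming that fixes the terms of $\beta$. Hence they satisfy the same triggers over $\terms{\beta}$.

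\begin{example}
The rules $p(x,y)\rightarrow\exists z\,p(y,z)$ and $p(x,y)\rightarrow p(y,y)$ admit the run
\[ p(a,b),\ p(b,u),\ p(b,b),\ p(u,v),\ p(u,u),\ p(v,w),\ p(v,v),\ p(w,w). \]
With pivot $p(b,u)$, the first three atoms are outer, with traces $p(*_1,1)$, $p(1,2)$, $p(1,1)$. The next four are inner, with traces $p(2,*_1)$, $p(2,2)$, $p(*_1,*_2)$, $p(*_1,*_1)$. The last atom repeats a letter and adds nothing to the profile. The order carries information: had $p(u,u)$ come earlier, it would have blocked $p(u,v)$.
\end{example}

If two cuts have the same profile, we can rename the second so that it has the same pivot as the first and its other terms are fresh variables. They can then be combined as follows.

\begin{proposition}[Grafting]\label{prop-graft}
Let $S$ and $S'$ be cuts with the same pivot $\beta$ and the same profile, and with no common term outside $\terms{\beta}$. The outer atoms of $S$ and the inner atoms of $S'$ can be interleaved into a cut $S''$ with pivot $\beta$ such that, for each atom $\delta$ of $S''$, taken from $R\in\{S,S'\}$:
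\begin{itemize}
\item[(a)] if $\delta$ is a restricted step of $R$ whose parent is $\beta$ or lies on the side of $\delta$, then it is a restricted step of $S''$, with the same trigger;
\item[(b)] every trigger on $\delta$, of any linear rule, that is satisfied in $R$ is satisfied in $S''$.
\end{itemize}
\end{proposition}

\begin{proof}
Let the profile have $k$ letters. Write $S=\gamma_1W_1\cdots\gamma_kW_k$, where $\gamma_i$ is the first atom with the $i$-th letter, and likewise $S'=\gamma'_1W'_1\cdots\gamma'_kW'_k$. Put
\[ S''=\gamma''_1\ \sout(W_1)\ \sinn(W'_1)\ \cdots\ \gamma''_k\ \sout(W_k)\ \sinn(W'_k), \]
where $\sout$ and $\sinn$ select the outer and the inner atoms, and $\gamma''_i$ is $\gamma_i$ if the $i$-th letter is outer and $\gamma'_i$ otherwise. Each side keeps its order. Moreover,
\begin{equation}\label{eq-letters}
\text{$\delta$ is preceded by the same set of letters in $S''$ as in $R$,}
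\end{equation}
namely the first $i-1$ letters if $\delta=\gamma''_i$, and the first $i$ if $\delta$ comes from $W_i$ or $W'_i$. An atom whose terms all lie in $\beta$ is determined by its trace. So $\beta$ precedes the inner atoms of $S''$, by \eqref{eq-letters}, and no atom lies on both sides of $S''$, since it would lie on both sides of $S$. Thus $S''$ is a cut.

Let $\tau$ be a trigger over $\terms{\delta}$. An atom on the side opposite to $\delta$, in $R$ or in $S''$, shares with $\delta$ only terms of $\beta$. If it satisfies $\tau$, then $\tau$ is over $\terms{\beta}$, so every atom with the same trace satisfies $\tau$ too. On the side of $\delta$, the lists $R$ and $S''$ coincide. By \eqref{eq-letters}, $\tau$ is therefore satisfied before $\delta$ in $S''$ if and only if it is satisfied before $\delta$ in $R$. Since $R$ and $S''$ have the same letters, the equivalence also holds for the whole lists, which gives (b).

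For (a), the trigger of $\delta$ is over $\terms{\delta}$, so no earlier atom of $S''$ satisfies it. The parent of $\delta$ still precedes it. The nulls introduced by $\delta$ occur in no earlier atom of its own side. Finally, if an atom of the opposite side precedes $\delta$, then $\beta$ precedes $\delta$ in $R$. These nulls are then not terms of $\beta$, so they do not occur on the opposite side.
\end{proof}

With $\ell$ predicates of arity at most $r\geq1$, there are at most $t=\ell(2r)^r$ traces, and hence at most $K=(2t+1)^{2t+1}$ profiles. Let $N=(|\Sigma|+1)^K$.

\begin{proposition}[Pumping]\label{prop-pump}
If a finite $\Sigma$-run from an atom $\alpha$ satisfies $\Gamma$ and has more than $N$ atoms, then some shorter and some longer finite $\Sigma$-run from $\alpha$ also satisfy $\Gamma$.
\end{proposition}

\begin{proof}
The parent relation makes the run a tree with at most $|\Sigma|$ children per atom, so some branch has more than $K$ atoms. Hence there are an atom $\beta_1$ and a strict descendant $\beta_2$ of it whose cuts have the same profile. Apply Proposition~\ref{prop-graft} to one of these cuts and a renamed copy of the other. The result begins with $\alpha$, is a run by (a), and satisfies $\Gamma$ by (b). Now $\beta_2$ has fewer strict descendants than $\beta_1$. So grafting those of $\beta_2$ under $\beta_1$ shortens the run, and grafting those of $\beta_1$ under $\beta_2$ lengthens it.
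\end{proof}

\begin{corollary}\label{cor-tests}
Given $\Sigma$, $\Gamma$ and an atom $\alpha$, one can decide
\begin{itemize}
\item[(i)] whether some finite $\Sigma$-run from $\alpha$ satisfies $\Gamma$;
\item[(ii)] whether there is an infinite $\Sigma$-run from $\alpha$.
\end{itemize}
\end{corollary}

\begin{proof}
Up to the names of nulls, a finite run has finitely many extensions by one step, so we can list all runs from $\alpha$ with at most $N+1$ atoms. For (i), a shortest run that satisfies $\Gamma$ has at most $N$ atoms. For (ii), an infinite run has a prefix with $N+1$ atoms. Conversely, from a run with $N+1$ atoms, pumping with $\Gamma=\emptyset$ gives arbitrarily long runs, and König's lemma gives an infinite one.
\end{proof}

\section{Semi-Oblivious and Restricted Chase Termination}\label{sec-restricted}

The restricted chase simulates the semi-oblivious one if each rule application leaves a record. This device is familiar from rule enrichment \cite{GO18} and normalisation \cite{CLMT22}. Let $\Sigma^{\mathrm{so}}$ be obtained by replacing each rule $\sigma$, with frontier $\vect x$ and existential variables $\vect z$, by
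\[ \body{\sigma}\rightarrow\exists\vect z\,w_\sigma(\vect x,\vect z)
\qquad\text{and}\qquad
w_\sigma(\vect x,\vect z)\rightarrow\head{\sigma}, \]
where $w_\sigma$ is a new predicate. Call an atom \emph{original} if its predicate is not new.

\begin{proposition}\label{prop-split}
An original atom $\alpha$ has an infinite semi-oblivious $\Sigma$-derivation if and only if it has an infinite $\Sigma^{\mathrm{so}}$-run.
\end{proposition}

\begin{proof}
Replace each semi-oblivious step by the two corresponding steps of $\Sigma^{\mathrm{so}}$. The first is restricted because the rule has not been used with this mapping of the frontier. The second is restricted because it introduces no null and its output is a new atom.

Conversely, an infinite $\Sigma^{\mathrm{so}}$-run contains infinitely many original atoms, by (P3), since every $w_\sigma$-atom has an original parent. List them in order. Each one after $\alpha$ is the only child of a $w_\sigma$-atom, and is thus an output of a $\sigma$-trigger on its grandparent. By (P2), its nulls occur in no earlier original atom. By (P3), no two of these triggers have the same rule and the same mapping of the frontier.
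\end{proof}

\begin{corollary}\label{cor-so}
Both termination problems are decidable for the semi-oblivious chase on linear rules.
\end{corollary}

\begin{proof}
By (F2) and Propositions~\ref{prop-atomic}(a) and \ref{prop-split}, both answers are positive exactly when no original canonical atom has an infinite $\Sigma^{\mathrm{so}}$-run. This is test (ii).
\end{proof}

For the restricted chase, we must also make an infinite run fair. That this is possible was shown in \cite{LMTU18} for linear rules, and in \cite{GMP20b} for all rules with one head atom. As in those proofs, we postpone each missing step until it can do no harm.

\begin{proposition}\label{prop-fair}
An instance that has an infinite run has an infinite fair run.
\end{proposition}

\begin{proof}
Let $S$ be an infinite run from $I$, and reserve infinitely many variables that do not occur in $S$. Starting from $I$, we build a list in rounds. Let $J$ be the list at the start of a round, and $X=\terms{J}$. First append the next steps of $S$, at least one, until no step with a trigger over $X$ remains in $S$. By (P3), this takes finitely many steps. Then go through the finitely many triggers on atoms of $J$, and apply each one that is still active, using reserved variables as nulls.

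An atom inserted in this way shares with $S$ only terms of $X$. So it satisfies the trigger of no remaining step of $S$, and contains none of the nulls that these steps introduce. The list is therefore an infinite run. It is fair, since all triggers on $J$ are satisfied when the round ends.
\end{proof}

\begin{corollary}\label{cor-restricted}
Both termination problems are decidable for the restricted chase on linear rules.
\end{corollary}

\begin{proof}
By Propositions~\ref{prop-atomic}(a) and \ref{prop-fair}, all-sequence termination holds exactly when no canonical atom has an infinite run. This is test (ii). By Proposition~\ref{prop-atomic}(b), one-sequence termination holds exactly when every canonical atom has a finite run that satisfies $\Sigma$. This is test (i) with $\Gamma=\Sigma$.
\end{proof}

\section{Core Chase Termination}\label{sec-core}

A finite universal model need not be the result of a run, because some atoms may be needed to derive it without belonging to it. We therefore let the run mark the atoms to be kept, and require only the marked atoms to satisfy the rules.

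For each predicate $p$, take a new predicate $p'$ of the same arity. In this section, a prime on an atom, a set of atoms or a set of rules means that all its predicates are primed. Let
\[ \Sigma^{\mathrm c}=\Sigma\cup\{\,p(\vect x)\rightarrow p'(\vect x),\ \ p'(\vect x)\rightarrow p(\vect x)\ :\ p\text{ an unprimed predicate}\,\}, \]
where $\vect x$ is a tuple of distinct variables.

\begin{example}
The following rules are used in \cite{LMTU18} to show the need for entailment trees:
\[ s(x)\rightarrow\exists y\exists z\,p(y,z,x),\qquad p(y,z,x)\rightarrow\exists v\,q(y,v,x),\qquad q(y,v,x)\rightarrow p(y,v,x). \]
The $\Sigma^{\mathrm c}$-run $s'(a)$, $s(a)$, $p(y,z,a)$, $q(y,v,a)$, $p(y,v,a)$, $q'(y,v,a)$, $p'(y,v,a)$ satisfies $\Sigma'$. Its primed atoms give the core universal model of $s(a)$. The atom $p(y,z,a)$ takes part in the derivation and is left unmarked.
\end{example}

\begin{proposition}\label{prop-core}
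The core chase with $\Sigma$ terminates on all instances if and only if, for every unprimed canonical atom $\alpha$, some finite $\Sigma^{\mathrm c}$-run from $\alpha'$ satisfies $\Sigma'$.
\end{proposition}

\begin{proof}
Suppose that the core chase terminates on $\alpha$. By (F3), $(\alpha,\Sigma)$ has a finite universal model $U$ that is a core. Let $S$ be a fair $\Sigma$-run from $\alpha$, for instance a breadth-first one. By (F1), there are homomorphisms $h:U\rightarrow S$ and $g:S\rightarrow U$. Since $g\circ h$ is injective, so is $h$. Hence $V=h(U)$ is a renamed copy of $U$ and satisfies $\Sigma$. It contains the ground atom $\alpha$, and it lies within a finite prefix $S_0$ of $S$. List $\alpha'$, then $S_0$, then $\gamma'$ for each $\gamma\in V\setminus\{\alpha\}$. This is a $\Sigma^{\mathrm c}$-run whose set of primed atoms is $V'$, so it satisfies $\Sigma'$.

Conversely, let $I$ be an instance. By renaming, each $\alpha\in I$ has a finite $\Sigma^{\mathrm c}$-run from $\alpha'$ that satisfies $\Sigma'$. Choose these runs so that the nulls of each occur neither in $I$ nor in the others. Let $V$ be the finite set of atoms $\gamma$ such that $\gamma'$ occurs in one of them. Then $V$ contains $I$, and it satisfies $\Sigma$ because each trigger is on a single atom. Now let $M$ be a model of $(I,\Sigma)$, with a homomorphism $g:I\rightarrow M$. The set $M\cup M'$ satisfies $\Sigma^{\mathrm c}$, so by (F1), $g$ extends to a homomorphism from each of the runs to $M\cup M'$. These extensions are compatible, since the runs share only terms of $I$. Their union maps $V'$ to $M'$, hence $V$ to $M$. Thus $V$ is a finite universal model, and (F3) applies.
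\end{proof}

Test (i), applied to $\Sigma^{\mathrm c}$ with $\Gamma=\Sigma'$, decides this condition.

\begin{corollary}\label{cor-core}
Both termination problems are decidable for the core chase on linear rules.
\end{corollary}

Corollaries~\ref{cor-so}, \ref{cor-restricted} and \ref{cor-core} together prove Theorem~\ref{thm-main}.

\section{Concluding remarks}

Every case of Theorem~\ref{thm-main} comes down to inspecting the runs of bounded length from finitely many atoms, and a single grafting operation justifies the bound. The argument depends on the fact that one atom suffices to satisfy a trigger, so it does not cover the rules with several head atoms treated in \cite{GLMO25}. The bound $N$ is triple exponential. The appendix avoids the enumeration and obtains \textsc{2ExpTime} algorithms, but we do not determine the exact complexity for the restricted and core chases.

\appendix

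\section{Complexity Bounds}

The upper bounds stated in \cite{LMTU18} are \textsc{PSpace} for the semi-oblivious chase, \textsc{co-N2ExpTime} and \textsc{N2ExpTime} for all-sequence and one-sequence termination of the restricted chase, and \textsc{2ExpTime} for the core chase. The next two propositions imply all four. The first uses profiles as the nonterminals of a grammar.

\begin{proposition}
Tests (i) and (ii) are in \textsc{2ExpTime}. Hence so are both termination problems for the restricted and core chases.
\end{proposition}

\begin{proof}
Call an inner atom of a cut \emph{correct} if it is a restricted step whose parent is inner or is the pivot, and every $\Gamma$-trigger on it is satisfied in the list. A \emph{fragment} is a cut whose inner atoms are all correct. The finite runs from $\alpha$ that satisfy $\Gamma$ are the fragments with pivot $\alpha$ that have no other outer atom and satisfy the $\Gamma$-triggers on $\alpha$. Up to renaming, these conditions on a fragment depend only on its profile. Call a profile \emph{initial} if it meets them.

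A \emph{tile} is a cut whose inner atoms are divided into $m\leq|\Sigma|$ correct children $\beta_1,\dots,\beta_m$ of the pivot and sets $G_1,\dots,G_m$, such that for each $i$ the same list, with pivot $\beta_i$ and inner atoms $G_i$, is also a cut. It defines the production $P\rightarrow P_1\cdots P_m$ formed by the profiles of these $m+1$ cuts. Keep only the pivots and the atoms that are the first with their letter in one of the cuts. This preserves the profiles. It also preserves the correctness of $\beta_i$, as the $\Gamma$-triggers on $\beta_i$ are over $\terms{\beta_i}$. So tiles with at most $(|\Sigma|+1)(2t+1)$ atoms give all productions, and we can list these tiles, up to renaming, in double exponential time.

We claim that $P$ is the root of a parse tree with $n+1$ nodes, whose leaves use productions with $m=0$, if and only if $P$ is the profile of a fragment with $n$ inner atoms. We argue by induction on $n$. A fragment is a tile in which the $\beta_i$ are the inner children of the pivot and $G_i$ is the set of strict descendants of $\beta_i$. The cut at each $\beta_i$ is a fragment with fewer inner atoms, and this gives the parse tree.

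Conversely, take a tile for the production at the root, and fragments for the subtrees with roots $P_1,\dots,P_m$. For $i=1,\dots,m$, graft the inner atoms of a renamed copy of the $i$-th fragment in place of $G_i$. By Proposition~\ref{prop-graft}, the grafted atoms are correct, and the $\beta_j$ and the atoms grafted earlier remain so. It remains to see that the other $m$ cuts are preserved, with their profiles. In each of them, $G_i$ and its replacement lie on the side of $\beta_i$, and they share only terms of $\beta_i$ with the rest of the list. So the letter of such an atom in the $i$-th cut determines its letter in the others. Grafting only replaces first occurrences of letters by atoms with the same letter, and deletes or inserts atoms whose letter has already occurred. The other profiles are therefore unchanged. We end with a fragment of profile $P$ with $n$ inner atoms, which proves the claim.

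Test (i) now asks whether some initial profile has a parse tree. Test (ii) asks, for $\Gamma=\emptyset$, whether some initial profile has arbitrarily large parse trees. Both can be answered in time polynomial in the size of the grammar, by removing the nonterminals without a parse tree and then, for (ii), looking for a reachable cycle. Finally, there are exponentially many canonical atoms, and $\Sigma^{\mathrm c}$ has polynomial size.
\end{proof}

The last bound is due to \cite{CGP15}. We include the known argument, which refines weak acyclicity \cite{FKMP05} by types (see also \cite{CGP22}).

\begin{proposition}
Termination of the semi-oblivious chase on linear rules is in \textsc{PSpace}.
\end{proposition}

\begin{proof}
Consider the graph whose vertices are the pairs $(\beta,u)$ with $u\in\terms{\beta}$, up to renaming. For each trigger $(\sigma,\pi)$ on $\beta$ with output $\gamma$, and each $u\in\pi(\fr{\sigma})$, draw an edge from $(\beta,u)$ to $(\gamma,u)$, and a \emph{special} edge from $(\beta,u)$ to $(\gamma,z)$ for each null $z$ introduced by $\gamma$. Naming nulls by Skolem terms does not change the type of an output. Give depth $0$ to terms without arguments, and let any other Skolem term be one level deeper than its deepest argument. A Skolem closure is finite exactly when its terms have bounded depth.

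If a cycle contains a special edge, then following it repeatedly from an atom of the right type produces terms of unbounded depth. Conversely, by induction on the construction of a closure, each of its pairs $(\gamma,u)$ with $u$ of depth $k$ ends a path with $k$ special edges. Indeed, a frontier term is reached by an ordinary edge, and a new Skolem term of positive depth by a special edge from its deepest argument. If $k$ exceeds the number of vertices, two of these special edges leave the same vertex, so a cycle contains a special edge. By (F2), termination is thus equivalent to the absence of such a cycle. Vertices have polynomial size, so a cycle can be guessed one edge at a time, and Savitch's theorem gives the bound.
\end{proof}

\end{document}
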